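\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath,xspace,times}

\newcommand{\bcmd}{{\sc bcmd}\xspace}
\newcommand{\ssa}{{\sc ssa}\xspace}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewenvironment{proof}{{\bf Proof.}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}

\title{Augmenting Graphs Beyond the Clustering Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider adding edges of total cost at most $B$ to a weighted graph in order to shorten its distances. We give two randomized FPT algorithms with parameter $B$, neither of which exceeds the budget. The first is a $3$-approximation for the diameter when weights are metric and costs are determined by the endpoints; the best known ratio was $4$. The second is an optimal $2$-approximation for the eccentricity of a source at which edges of arbitrary cost and weight can be added. In particular, $2$ is the FPT approximation threshold of $k$-center with costs, and the same method shows this for fair $k$-center. Both problems have threshold $3$ in polynomial time. For the diameter with arbitrary costs and weights, we show that the threshold is $2$ if the budget may grow polynomially.
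\end{abstract}

\section{Introduction}

This paper is about reducing the distances in a weighted graph by buying new edges within a budget. Frati, Gaspers, Gudmundsson and Mathieson~\cite{fggm} gave a fixed parameter tractable (FPT) $4$-approximation for the diameter. Their algorithm clusters the graph and connects the cluster centers to a root. A computed center can be twice as far from a vertex of its cluster as the optimal center is, and this loss is paid at both ends of a path. We show how to reach the optimal centers themselves, without ever finding them.

Let $G=(V,E)$ be an undirected graph and let $[V]^2$ be the set of pairs of vertices. The pairs outside $E$ are \emph{non-edges}. We write $\dist_G$ for the weighted distance in $G$, and $G+F$ for $(V,E\cup F)$. Our first problem is the one of~\cite{fggm}.

\vspace{3mm}
\begin{tabular}{l p{9.5cm}}
{\sc Problem:} & Bounded Cost Minimum Diameter Edge Addition (\bcmd)\\
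{\sc Input:} & A graph $G$, weights $w:[V]^2\to\mathbb{N}$, positive integer costs $c$ on $[V]^2$, and a budget $B$.\\
{\sc Goal:} & Non-edges $F$ of total cost at most $B$ that minimize the diameter of $G+F$.
\end{tabular}
\vspace{3mm}

In \emph{Single-Source Augmentation} (\ssa) we are also given a vertex $u$. All new edges must be incident to $u$, and the objective is the \emph{eccentricity} $\max_x\dist_{G+F}(u,x)$. If $u$ is isolated and its non-edges have weight $0$, this is \emph{$k$-center with costs}, also known as weighted $k$-center or knapsack center. The parameter is $B$ in both problems. An \emph{$(\alpha,\beta)$-approximation} spends at most $\alpha B$ and comes within a factor $\beta$ of the optimum for budget $B$. A \emph{$\beta$-approximation} has $\alpha=1$.

The weights are \emph{metric} if they satisfy the triangle inequality. The costs are \emph{ordered} if $V$ has a linear order such that $c(\{u,v\})\le c(\{u',v\})$ whenever $u$ precedes $u'$ and $v\notin\{u,u'\}$. Examples are unit costs, and the costs $g(u)+g(v)$ or $\max\{g(u),g(v)\}$ given by arbitrary vertex prices $g$.

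The earlier results closest to ours are the following.

\paragraph{Unit costs.} For unit weights, the algorithm of Li et al.~\cite{lms} has ratio $2+2/D$, where $D$ is the optimal diameter. This was shown by Bil\`o et al.~\cite{bgp}; see also~\cite{dz}. For metric weights, clustering gives ratio $4$ for the diameter~\cite{fggm,bglp} and ratio $3$ for the radius~\cite{gsy}.

\paragraph{Arbitrary costs and weights.} Dodis and Khanna~\cite{dk} preserve the diameter at the price of a budget increase that is polynomial in $|V|$. The $4$-approximation of~\cite{fggm} preserves the budget. The same paper gives a polynomial-time $((B+1)^2,3)$-approximation for unit costs, and shows that ratio $3/2-\eps$ is W[2]-hard.

\paragraph{Centers with costs.} Hochbaum and Shmoys~\cite{hs} gave a $3$-approximation for $k$-center with costs. Chuzhoy et al.~\cite{cgh} proved that ratio $3-\eps$ is NP-hard. They also proved that, for asymmetric distances, no constant ratio is possible in polynomial time under standard assumptions. Feldmann~\cite{fel} obtained ratio $2$ with the highway dimension as an additional parameter. In \emph{fair $k$-center} the points are partitioned into groups, and the number of centers in each group is prescribed. Here too the polynomial-time threshold is $3$~\cite{cllw,the}. We know of no earlier FPT algorithm with ratio below $3$ for either problem in general metrics.

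\paragraph{Our results.} Our main result is an FPT algorithm for an abstract selection problem (Theorem~\ref{th:select}). It has the following consequences, all with randomized FPT algorithms and no budget violation.
\begin{itemize}
\item \bcmd with metric weights and ordered costs has a $3$-approximation (Theorem~\ref{th:diam}).
\item \ssa has a $2$-approximation for arbitrary costs and weights (Theorem~\ref{th:ssa}). So do $k$-center with costs and fair $k$-center, even for asymmetric distances. The ratio $2$ is optimal.
\end{itemize}
For unrestricted \bcmd we give an $(O(B^2\log 2B),2)$-approximation that runs in time polynomial in $B$ and the input size (Theorem~\ref{th:bi}). No budget increase depending only on $B$ allows a smaller ratio in FPT time (Theorem~\ref{th:hard}).

We do not improve the ratio $4$ for unrestricted \bcmd with the exact budget, and we do not know whether the ratio $3$ is optimal. The dependence on the parameter in Theorem~\ref{th:select} is of tower type.

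Covering the optimal centers in order to reach every vertex in two steps is an idea from asymmetric $k$-center~\cite{pv}. We also use energy increments and guesses on random samples~\cite{fk,ggr}, $\ell_1$-penalized regression~\cite{tib}, semidefinite moment relaxations~\cite{las}, and Clarkson's reweighting~\cite{cla}. The main new ingredients are Lemma~\ref{le:dict} and the way it is used in Lemma~\ref{le:mass}.

\section{Selection with a Hidden Hitting Set}

We are given an integer $k$, sets $\Sigma_1,\dots,\Sigma_q$ of \emph{labels}, a set $S$ of \emph{points}, and a set $X$ of \emph{clients}. Each set has size at most $n$. A label $t$ \emph{misses} a given set $M(t)\subseteq S$, and a client $x$ comes with a set $A(x)\subseteq S$. A client $x$ \emph{rejects} a tuple $T=(t_1,\dots,t_q)\in\prod_i\Sigma_i$ if $A(x)\subseteq\bigcap_iM(t_i)$. We prove the following.

\begin{theorem}\label{th:select}
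Suppose that
\begin{itemize}
\item[(P1)] some tuple $(t_1^*,\dots,t_q^*)$ satisfies $\bigcap_iM(t^*_i)=\emptyset$, and
\item[(P2)] there are points $p_1,\dots,p_k$ such that every $A(x)$ contains one of them.
\end{itemize}
Then a tuple that no client rejects can be found with probability at least $1/2$ in time $f(q,k)\,n^{O(1)}$, for a computable function $f$.
\end{theorem}

Neither the tuple in (P1) nor the points in (P2) are given. Finding either one is a set cover problem. We fix both for the analysis, and maintain candidate sets $\Sigma_i\ni t_i^*$ and $S_j\ni p_j$, with $S_j=S$ initially. The theorem follows from a lemma that shrinks one of these sets.

\begin{lemma}\label{le:shrink}
Let $0<\eps<1$. There is an algorithm with running time $f(q,k,\eps)\,n^{O(1)}$ that does one of the following with probability at least $1-2/n$. Either it finds a tuple that no client rejects, or it returns sets $\Sigma_i'\subseteq\Sigma_i$ and $S'_j\subseteq S_j$ such that $t^*_i\in\Sigma'_i$ for some $i$ or $p_j\in S_j'$ for some $j$. Returned sets always satisfy $|\Sigma'_i|\le\eps|\Sigma_i|$ and $|S'_j|\le\eps|S_j|$.
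\end{lemma}

To derive Theorem~\ref{th:select}, take $\eps=(q+k)^{-(q+k)}$. Branch on which of the $q+k$ candidate sets to replace by its returned subset, and abandon a branch when a set becomes empty. The depth is at most $(q+k)\log n/\log(1/\eps)=\log n/\log(q+k)$, so there are $O(n)$ calls. If the at most $1+\log_2n$ calls along a correct branch succeed, that branch ends with a tuple that no client rejects.

The idea behind Lemma~\ref{le:shrink} is as follows. If random tuples are rejected, then $q$ typical labels all miss a common point $p_j$. The labels $t_i^*$ do not, so one of them is atypical. We cannot test this directly, because the $p_j$ are unknown. Instead, a semidefinite program certifies that no distribution on tuples satisfying (P1) looks typical, and this exposes a small set of labels. The next subsection is what makes the size of this program polynomial.

A \emph{constant} is a computable function of $q$, $k$ and $\eps$. The notation $O(\cdot)$ hides constants, except in exponents. As $n$ is only an upper bound, we may assume that it exceeds any given constant.

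\subsection{Small dictionaries}

Equip $\mathbb{R}^S$ with the inner product $\ip{a}{a'}=\Ex_s[a(s)a'(s)]$, where $s$ is a uniform element of $S_j$ for a uniform $j\in[k]$. Let $a_x$ be the indicator vector of $A(x)$, so that $\|a_x\|\le1$.

Let $\mu$ be a distribution on pairs $(\omega,y)$, with $\omega$ from a finite set and $y\in X$. Put $v_\omega=\Ex[a_y\mid\omega]$. We call $\omega$ \emph{$\zeta$-regular} if
\[
\Ex\bigl[\,|\ip{a_y-v_\omega}{a_g}|\;\big|\;\omega\bigr]\le\zeta\qquad\text{for every }g\in X .
\]
The following lemma says that, once a single sample $y$ is known, $v_\omega$ is close to a bounded combination of vectors from a very short list.

\begin{lemma}\label{le:dict}
For all $\delta,\gamma,\kappa\in(0,1]$ there are computable $\Lambda$, $\zeta>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $\omega$ be $\zeta$-regular with probability at least $1-\zeta$. Then we can compute in polynomial time sets $\Delta(y)\subseteq X$ of size at most $4\Lambda^2n^\kappa$ and vectors $\alpha(\omega,y)\in\mathbb{R}^{\Delta(y)}$ with $\|\alpha(\omega,y)\|_1\le\Lambda$ such that
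\[
\Pr_\mu\Bigl[\,\bigl\|v_\omega-\textstyle\sum_{g\in\Delta(y)}\alpha_g(\omega,y)\,a_g\bigr\|>\delta\Bigr]\le\gamma .
\]
\end{lemma}

\begin{proof}
Put $H=\lceil2/\kappa\rceil$, $\beta=\gamma/4$ and $c_0=1$. For $h\ge0$ put $N_h=\lceil8/c_h^2\rceil$ and $c_{h+1}=\delta^2c_h2^{-N_h-2}$. Finally, put $\theta=c_H2^{-H-3}$, $\Lambda=1/(2\theta)$ and $\zeta=\beta^2c_H^2/(64H)$.

\emph{The construction.} Fix $y$ and start with $\Delta(y)=\emptyset$. For each $\omega$, let $\alpha=\alpha(\omega,y)$ minimize the convex function $\|r\|^2+2\theta\|\alpha\|_1$, where $r=r(\omega,y)=v_\omega-\sum_g\alpha_ga_g$. The minimum is at most $1$, so $\|r\|\le1$ and $\|\alpha\|_1\le\Lambda$. Optimality under scaling of $\alpha$ gives $\ip{r}{v_\omega-r}=\theta\|\alpha\|_1$, and hence
\begin{equation}\label{eq:res}
\ip{r}{v_\omega}\ge\|r\|^2 .
\end{equation}
If $|\ip{r}{a_g}|>2\theta$, then adding $g$ with coefficient $\pm\theta$ lowers the objective by more than $\theta^2$. Whenever this holds for some $g$ with probability more than $n^{-\kappa}$ given $y$, we add $g$ to $\Delta(y)$ and minimize again. After at most $n^\kappa/\theta^2$ additions we have
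\begin{equation}\label{eq:rare}
\Pr_\mu\bigl[\,|\ip{r}{a_g}|>2\theta\;\big|\;y\bigr]\le n^{-\kappa}\qquad\text{for all }g,y .
\end{equation}

\emph{The bad pairs.} Suppose that the pairs with $\|r\|>\delta$ have probability more than $\gamma$. Delete those whose $\omega$ is not $\zeta$-regular. Then, while the remaining pairs at some $\omega$ or some $y$ have positive conditional probability less than $\beta$, delete them. We lose at most $\zeta+2\beta<\gamma$, so some pairs remain. Let $\nu$ be $\mu$ conditioned on them. Given $\omega$, or given $y$, the density of $\nu$ with respect to $\mu$ is at most $1/\beta$.

Fix $h\le H$, and write $U_y=a_y^{\otimes h}$ and $V_\omega=v_\omega^{\otimes h}$. Let $y,y'$ be independent given a regular $\omega$. Under $\mu$, regularity and convexity give $\Ex|\ip{a_y}{v_\omega}-\|v_\omega\|^2|\le\zeta$ and $\Ex|\ip{a_y}{a_{y'}}-\|v_\omega\|^2|\le2\zeta$. All these inner products lie in $[0,1]$, where the $h$-th power is $h$-Lipschitz. Expanding the squared norm, we get
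\begin{equation}\label{eq:tensor}
\bigl\|\Ex_\nu[U_y\mid\omega]-V_\omega\bigr\|\le\sqrt{4H\zeta/\beta^2}=c_H/4 .
\end{equation}

\emph{The induction.} For $h=0,\dots,H$ we construct tensors $\varphi_h(\omega,y)$ of order $h$ and norm at most $1$ such that
\begin{itemize}
\item[(a)] $\Ex_\nu\ip{\varphi_h}{v_\omega^{\otimes h}}\ge c_h$, and
\item[(b)] $\Pr_\nu[\,|\ip{\varphi_h}{a_g^{\otimes h}}|>2^{h+1}\theta\,]\le\pi_h:=(n^{-\kappa}/(\beta\theta))^h$ for every $g\in X$.
\end{itemize}
Take $\varphi_0=1$. Given $\varphi_h$, we first replace it by a tensor that depends only on $y$.

Let $\mathcal{E}$ be conditional expectation under $\nu$, mapping functions of $y$ to functions of $\omega$. Its adjoint $\mathcal{E}^*$ is conditional expectation given $y$. The operator $\mathcal{Q}=\mathcal{E}^*\mathcal{E}$ has its spectrum in $[0,1]$. Put $\bar\varphi=\Ex_\nu[\varphi_h\mid\omega]$. By (a) and (\ref{eq:tensor}), $\ip{\bar\varphi}{\mathcal{E}U}\ge3c_h/4$, where inner products of functions are averaged over $\nu$. Moreover,
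\[
\|\mathcal{E}(I-\mathcal{Q})^{N_h}\|^2\le\max_{0\le\lambda\le1}\lambda(1-\lambda)^{2N_h}\le 1/(2N_h)\le c_h^2/16 .
\]
Hence $\ip{\bar\varphi}{\mathcal{E}(I-(I-\mathcal{Q})^{N_h})U}\ge c_h/2$. By the binomial theorem, some $l\ge1$ satisfies $|\ip{\bar\varphi}{\mathcal{E}\mathcal{Q}^lU}|\ge c_h2^{-N_h-1}$.

Put $\psi=\mathcal{Q}^{l-1}\mathcal{E}^*\bar\varphi$. Then $\ip{\bar\varphi}{\mathcal{E}\mathcal{Q}^lU}=\Ex_\nu\ip{\psi(y)}{(\mathcal{E}U)(\omega)}$, so (\ref{eq:tensor}) gives
\[
\Ex_\nu|\ip{\psi(y)}{V_\omega}|\ge c_h2^{-N_h-2}.
\]
The tensor $\psi$ is obtained from $\varphi_h$ by conditional expectations. So $\|\psi\|\le1$, and Jensen's inequality gives $\Ex_\nu\max\{|\ip{\psi}{a_g^{\otimes h}}|-2^{h+1}\theta,0\}\le\pi_h$. Therefore
\begin{equation}\label{eq:psi}
\Pr_\nu\bigl[\,|\ip{\psi(y)}{a_g^{\otimes h}}|>2^{h+2}\theta\,\bigr]\le\pi_h/\theta .
\end{equation}

Define $\varphi_{h+1}=\pm\psi(y)\otimes r(\omega,y)$, with the sign of $\ip{\psi(y)}{V_\omega}$. Property (a) follows from (\ref{eq:res}) and $\|r\|>\delta$. The event in (b) requires both the event in (\ref{eq:psi}) and $|\ip{r}{a_g}|>2\theta$. The first depends only on $y$. By (\ref{eq:rare}), the second has $\nu$-probability at most $n^{-\kappa}/\beta$ given $y$. This proves (b).

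\emph{The contradiction.} Draw $(\omega,y)$ from $\nu$, and draw $y'$ independently from $\nu$ given $\omega$. By (a) and (\ref{eq:tensor}), $\ip{\varphi_H}{a_{y'}^{\otimes H}}$ has mean at least $3c_H/4$. It therefore exceeds $c_H/4=2^{H+1}\theta$ with probability at least $c_H/2$. By (b) and a union bound over the values of $y'$, this probability is at most $n\pi_H\le(\beta\theta)^{-H}/n$. This is impossible for large $n$.
\end{proof}

\subsection{Cells and features}

We now begin the proof of Lemma~\ref{le:shrink}. Define, in this order,
\begin{gather*}
N=(q+1)2^{2^k},\qquad \gamma=\frac{(\eps2^{-N-1})^q}{6q},\qquad z=\frac{\eps\gamma}{4N^{q+1}},\qquad b=2^{k+1},\\
\eta=\frac{z}{20q^2(4b)^{2q}},\qquad \rho=\frac{\gamma\eta^q}{4qk},\qquad d=\Bigl\lceil\frac{\ln 2k}{\rho}\Bigr\rceil,\qquad J=qkd .
\end{gather*}
Identify the indices $m\in[J]$ with the triples $(i,j,h)\in[q]\times[k]\times[d]$ in lexicographic order. The triples that start with $i$ form \emph{block} $i$. Put $\Gamma_0=1$. For $m=1,\dots,J$, put
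\[
\delta_m=\frac{\eta\eps}{2^{k(q+1)}kJ^2\,\Gamma_{m-1}^2},\qquad \Gamma_m=\Gamma_{m-1}(2+\Lambda_m),
\]
where $\Lambda_m$ is given by Lemma~\ref{le:dict} for the parameters $(\delta_m,\gamma/(2J),1/J)$. Let $\zeta$ be the smallest of the corresponding values of $\zeta$, and put $L=(q+1)2^{\lceil\zeta^{-3}\rceil}$.

\paragraph{Sampling.} Throughout, $T$ is uniform in $\prod_i\Sigma_i$, and $x(T)$ is the first client that rejects it. For each $i$ and each $t\in\Sigma_i$, sample $n^5$ tuples with $t_i=t$. If one of them is not rejected, return it. Otherwise let $\mu_i$ be the distribution on pairs $(t,x)$ in which $t$ is uniform and $x$ follows the empirical distribution of $x(T)$ given $t_i=t$.

By Hoeffding's inequality, the following holds except with probability $1/n$, and we assume it from now on. For every $i$, the law of $(t_i,x(T))$ is within total variation distance $1/n$ of $\mu_i$, where ``not rejected'' counts as an additional outcome.

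\paragraph{Levels.} Put $R_i(t,x)=\mu_i(x\mid t)/\mu_i(x)\le n$, with $0/0=0$. The \emph{level} of $(t,x)$ is the least integer $\ell\ge0$ with $R_i(t,x)\le n^{\ell/q}$. For every $x$, the mean of $R_i(t,x)$ over uniform $t$ is at most $1$. Hence $\sum_x\Ex_T\prod_i(1+R_i(t_i,x))\le2^qn$. By Markov's inequality, $\prod_i(1+R_i(t_i,x(T)))>n^2$ has probability at most $2^q/n$. A pair of level $\ell$ has $1+R_i>n^{(\ell-1)/q}$, so
\begin{equation}\label{eq:levels}
\Pr\bigl[\text{the levels of the pairs }(t_i,x(T))\text{ sum to more than }3q\bigr]\le2^q/n .
\end{equation}

\paragraph{Cells.} For each $i$ and each $t\in\Sigma_i$ we partition $X$ into classes. A \emph{cell} is a pair $\omega=(t,Z)$, where $Z$ is a class. We regard $\mu_i$ also as a distribution on pairs $(\omega,x)$. This defines $v_\omega\in[0,1]^S$ for every cell of positive measure, and
\begin{equation}\label{eq:support}
v_\omega(s)=0\quad\text{for all } s\notin M(t).
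\end{equation}

Start with the partition by level. While the cells that are not $\zeta$-regular have probability more than $\zeta$ given $t$, split each of them by the sign of $\ip{a_x-v_\omega}{a_g}$, for a violating $g$. By the Cauchy--Schwarz inequality, each round raises $\Ex[\|v_\omega\|^2\mid t]\in[0,1]$ by more than $\zeta^3$. So each label ends with at most $L$ cells, and each cell has a single level.

\paragraph{Features.} Apply Lemma~\ref{le:dict} to $\mu_i$ once for each $m$ in block $i$. Call $y$ \emph{good} for $\omega$ if the error at $(\omega,y)$ is at most $\delta_m$ for all these $m$. A cell $\omega=(t,Z)$ is \emph{usable} if $\mu_i(Z\mid t)\ge\gamma/L$ and $y$ is good with probability at least $1/2$ given $\omega$. The unusable cells have $\mu_i$-measure at most $2\gamma$.

The good clients of a usable cell of level $\ell$ have measure at least $\gamma n^{-\ell/q}/(2L)$ in the marginal of $\mu_i$ on $X$. The greedy algorithm therefore finds a set $Y_{i,\ell}$ of $O(n^{\ell/q}\log n)$ clients that contains a good client $y(\omega)$ for every such cell. For $m$ in block $i$, let $\alpha^m(\omega)$ be the coefficient vector at $(\omega,y(\omega))$, and let $\tilde v^m_\omega\in\mathbb{R}^S$ be the resulting combination. Then $\|v_\omega-\tilde v_\omega^m\|\le\delta_m$, and $|\tilde v^m_\omega(s)|\le\Lambda_m$ for all $s$.

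The \emph{feature vector} of a usable cell is
\[
u(\omega)=e_{y(\omega)}\otimes\bigotimes_{m\text{ in block }i}\bigl(1,\alpha^m(\omega)\bigr).
\]
Here $e_y$ is a standard basis vector of $\mathbb{R}^{Y_{i,\ell}}$, and for each $m$ the dictionaries are padded to a common length. The dimension of $u(\omega)$ is $O(n^{(\ell+1)/q}\log n)$. Fix $i$, $\ell$ and points $s_m$. Every multilinear polynomial in the numbers $\tilde v_\omega^m(s_m)$ is a linear form in $u(\omega)$. This includes the constant function $1$.

The algorithm returns as $S'_j$ the set of points $s\in S_j$ that violate
\begin{equation}\label{eq:typical}
\sum_{\omega\text{ usable}}\mu_i(\omega)\bigl(v_\omega(s)-\tilde v^m_\omega(s)\bigr)^2\le kJ\delta_m^2/\eps
\end{equation}
for some $i$ and some $m$ in block $i$. The mean of the left side over $S_j$ is at most $k\delta_m^2$. By Markov's inequality, $|S'_j|\le\eps|S_j|$.

\subsection{Types and lists}

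The \emph{type} of a cell is $K(\omega)=\{j: v_\omega(p_j)\ge\rho\}$. Types are unknown to the algorithm, but it can enumerate short lists of possible types. A \emph{list} is a family of subsets of $[k]$. Lists $\sigma_1,\dots,\sigma_q$ are \emph{intersecting} if $\bigcap_iK_i\neq\emptyset$ whenever $K_i\in\sigma_i$ for all $i$. The \emph{cells of $T$} are the cells containing the pairs $(t_i,x(T))$. We call $T$ \emph{usable} if it is rejected and all its cells are usable.

\begin{lemma}\label{le:lists}
In FPT time we can generate a constant number of \emph{guesses}, each assigning a list $\sigma(\omega)$ to every cell. With probability at least $1/2$, one of them satisfies:
\begin{itemize}
\item[(L1)] $\mu_i\{\omega:K(\omega)\notin\sigma(\omega)\}\le2^k\eta$ for every $i$;
\item[(L2)] the probability that $T$ is usable and the lists of its cells are not intersecting is at most $\gamma$.
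\end{itemize}
\end{lemma}

\begin{proof}
For cells $\omega_i=(t_i,Z_i)$, put $W(\omega_1,\dots,\omega_q)=1/\prod_i\mu_i(Z_i\mid t_i)$ if $(t_1,\dots,t_q)$ is usable and these are its cells. Otherwise put $W=0$. Then $W\le W_0:=(L/\gamma)^q$. With respect to $\mu_1\times\dots\times\mu_q$, the function $W$ is the density of the cells of $T$ on the event that $T$ is usable.

Put $\xi=\gamma\eta^q/(8q2^{qk})$. Independently for each $i$, draw $\lceil(W_0/\xi)^2\rceil$ tuples of cells from $\prod_{l\ne i}\mu_l$. The \emph{profile} of a cell of index $i$ is the vector of the values of $W$ on this cell together with each sampled tuple, rounded down to multiples of $\xi$. There is a constant number of profiles. The guesses are all the assignments in which the list depends only on the index and the profile.

Let $f_{i,K}$ indicate that a cell of index $i$ has type $K$. Let $h_{i,K}$ be its conditional expectation under $\mu_i$ given the profile. We show that $\sigma(\omega)=\{K:h_{i,K}(\omega)\ge\eta\}$ is a suitable guess. Property (L1) is immediate.

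Fix $K_1,\dots,K_q$. In $\int W\prod_if_{i,K_i}$, replace $f_{i,K_i}$ by $h_{i,K_i}$ for $i=1,\dots,q$ in turn. Step $i$ changes the integral by $\int(h_{i,K_i}-f_{i,K_i})\,g\,d\mu_i$, where $g$ is the integral of $W\prod_{l<i}h_{l,K_l}\prod_{l>i}f_{l,K_l}$ over the other coordinates. The function $g$ does not depend on the $i$-th sample. Its empirical estimate from that sample, with $W$ rounded, has expected error at most $2\xi$ at each cell. The estimate is a function of the profile, so it is orthogonal to $h_{i,K_i}-f_{i,K_i}$. Thus the expected absolute change is at most $2\xi$. Summed over all steps and all $K_1,\dots,K_q$, the absolute changes total at most $\gamma\eta^q/2$ with probability at least $1/2$.

By (P2), the set $A(x(T))$ contains some $p_j$. Under $\mu_i$, the event that $p_j\in A(x)$ but $v_\omega(p_j)<\rho$ has probability at most $\rho$. So the probability that $T$ is usable and the types of its cells have empty intersection is at most $q(k\rho+1/n)\le\gamma\eta^q/2$. It follows that
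\[
\sum_{K_1\cap\dots\cap K_q=\emptyset}\ \int W\prod_ih_{i,K_i}\le\gamma\eta^q .
\]
Wherever the lists are not intersecting, one of these products is at least $\eta^q$. This gives (L2).
\end{proof}

\subsection{A semidefinite relaxation}

Fix a guess. The \emph{mark} of a usable cell consists of its level and its list, so there are at most $N$ marks. A \emph{pattern} is a tuple of marks $(\ell_i,\sigma_i)_{i\in[q]}$ with $\sum_i\ell_i\le3q$. Fix a pattern, and let $\Omega_i$ be the set of usable cells of index $i$ with mark $(\ell_i,\sigma_i)$. The tensor product of the $q$ feature spaces has dimension $O(n^4\log^qn)=O(n^5)$.

A \emph{pseudo-measure} $\pE$ is a family of positive semidefinite matrices $\Psi(\omega_I)$. There is one for each $I\subseteq[q]$ with $|I|\le2$ and each $\omega_I\in\prod_{i\in I}\Omega_i$, and it acts on the tensor product of the feature spaces with indices outside $I$. For $|I|\le1$ and $i\notin I$ we require
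\begin{equation}\label{eq:consistent}
\Psi(\omega_I)=\sum_{\omega_i\in\Omega_i}\Psi(\omega_I,\omega_i)\otimes u(\omega_i)u(\omega_i)^{\top},
\end{equation}
with the new factor placed in position $i$.

Call a function on $\Omega_l$ \emph{sos} if it is given as $u^\top C_lu$ with $C_l$ positive semidefinite. The constant $1$ is sos. For functions $g_i$ on $\Omega_i$ that are sos for all indices outside $I$, define
\[
\pE[g_1\cdots g_q]=\sum_{\omega_I}\ \prod_{i\in I}g_i(\omega_i)\cdot\Bigl\langle\bigotimes_{l\notin I}C_l,\ \Psi(\omega_I)\Bigr\rangle .
\]
Omitted factors are equal to $1$. By (\ref{eq:consistent}), moving an sos factor into $I$ does not change the value. This yields the following rule.
\begin{itemize}
\item[(M)] Increasing one factor pointwise does not decrease the value, provided that the other factors are nonnegative and at most one of them is not sos.
\end{itemize}

The \emph{mass} of $\pE$ is $\pE[1]$, and the \emph{marginal} of a cell $\omega$ is $\pE[1_\omega]$. We call $\pE$ \emph{bounded} if each $\omega\in\Omega_i$ has marginal at most $\mu_i(\omega)$. We call $\pE$ \emph{valid} if, for every $s\in S$, it is a sum of pseudo-measures $\pE_{s,1},\dots,\pE_{s,q}$ with the following property: $\pE_{s,r}$ has $\Psi(\omega_I)=0$ whenever $r\in I$ and the label of $\omega_r$ misses $s$.

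Validity is described by a semidefinite program of size $O(1)\cdot n^{O(1)}$. Any tuple of cells in $\prod_i\Omega_i$ whose labels are $t_1^*,\dots,t_q^*$ defines a valid pseudo-measure of mass $1$, by (P1).

\begin{lemma}\label{le:mass}
Suppose that $p_1,\dots,p_k$ satisfy (\ref{eq:typical}), that the guess satisfies (L1), and that $\sigma_1,\dots,\sigma_q$ are intersecting. Then every valid bounded pseudo-measure has mass at most $z/2$.
\end{lemma}

\begin{proof}
For $K\subseteq[k]$ and $\omega\in\Omega_i$, define
\[
\phi_K=\prod_{j\in K}\Bigl(1-\bigl(1-v_\omega(p_j)\bigr)^d\Bigr),\qquad
\tilde\phi_K=\prod_{j\in K}\Bigl(1-\prod_{h=1}^d\bigl(1-\tilde v_\omega^{(i,j,h)}(p_j)\bigr)\Bigr).
\]
Then $0\le\phi_K\le1$. For $K=K(\omega)$ we have $\phi_K\ge(1-1/(2k))^k\ge1/2$. The function $\tilde\phi_K$ is a linear form in $u(\omega)$. Define the following functions on $\Omega_i$:
\[
Q_i=\sum_{K\in\sigma_i}\tilde\phi_K^2,\qquad \mathrm{err}_i=\sum_{K\in\sigma_i}(\tilde\phi_K-\phi_K)^2 .
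\]
The function $Q_i$ is sos. It satisfies $Q_i\le b+2\,\mathrm{err}_i$, and also $Q_i\le U_i:=2^k\prod_m(2+\Lambda_m)^2$, where $m$ ranges over block $i$.

Pass from $\phi_K$ to $\tilde\phi_K$ by replacing one occurrence of $v_\omega$ at a time, in increasing order of $m$. The replacement with index $m=(i,j,h)$ changes the value by at most $\Gamma_{m-1}|v_\omega(p_j)-\tilde v^m_\omega(p_j)|$. Also, $\prod_{l<i}U_l\le2^{kq}\Gamma_{m-1}^2$ for every $m$ in block $i$. Hence (\ref{eq:typical}), the triangle inequality in $L^2(\mu_i)$ and the choice of $\delta_m$ give
\begin{equation}\label{eq:err}
\prod_{l<i}U_l\int_{\Omega_i}\mathrm{err}_i\,d\mu_i\ \le\ 2^{k(q+1)}\,\frac{kJ}{\eps}\Bigl(\sum_{m}\Gamma_{m-1}^2\delta_m\Bigr)^2\le\ \eta .
\end{equation}

Let $\pE'$ be a bounded pseudo-measure, and let $g_l\le Q_l$ be sos functions. Let $\chi$ be either $1$ or a $[0,1]$-valued function on some $\Omega_r$ with $r>i$. We claim that
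\begin{equation}\label{eq:peel}
\pE'[\chi\,g_1\cdots g_i]\le b\,\pE'[\chi\,g_1\cdots g_{i-1}]+2\eta .
\end{equation}
Indeed, by (M) we may replace $g_i$ by $b+2\,\mathrm{err}_i$. In the term containing $\mathrm{err}_i$, replace $\chi$ by $1$, and then each $g_l$ with $l<i$ by $U_l$. Boundedness and (\ref{eq:err}) now give (\ref{eq:peel}).

Let $\pE$ be valid and bounded, and put $P_r=\pE[Q_1\cdots Q_r]$. We first show that $P_q$ is small, and then that the mass $P_0$ is small.

Fix $K_i\in\sigma_i$ for all $i$, and choose $j\in\bigcap_iK_i$. Put $g_i=\tilde\phi_{K_i}^2$, and consider a summand $\pE'=\pE_{p_j,r}$, which is bounded as well. It is supported on cells of $\Omega_r$ whose label does not miss $p_j$. On these cells $\phi_{K_r}=0$ by (\ref{eq:support}), so $g_r\le\mathrm{err}_r$. By (M) and (\ref{eq:err}), $\pE'[g_1\cdots g_r]\le\eta$. By (\ref{eq:peel}), $\pE'[g_1\cdots g_q]\le3qb^q\eta$. Summing over $r$ and over the at most $b^q$ choices of the $K_i$ gives
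\[
P_q\le3q^2b^{2q}\eta .
\]

Next, let $\chi_r$ indicate the cells of $\Omega_r$ with $Q_r<1/16$. Such a cell has $K(\omega)\notin\sigma_r$ or $\mathrm{err}_r>1/16$. By (L1) and (\ref{eq:err}), these cells have measure at most $(2^k+16)\eta\le5b\eta$. Repeated use of (\ref{eq:peel}) gives $\pE[\chi_rQ_1\cdots Q_{r-1}]\le7qb^{q+1}\eta$. Since $1\le16Q_r+\chi_r$, rule (M) gives $P_{r-1}\le16P_r+7qb^{q+1}\eta$. Altogether,
\[
P_0\le16^q\bigl(3q^2b^{2q}+7q^2b^{q+1}\bigr)\eta\le10q^2(4b)^{2q}\eta=z/2 ,
\]
as required.
\end{proof}

\subsection{Shrinking the label sets}

For each guess and each pattern we run the following procedure, starting from the zero pseudo-measure. A cell $\omega\in\Omega_i$ is \emph{saturated} if its marginal is at least $\mu_i(\omega)/2$. While there is a valid pseudo-measure of mass $1$ with zero marginal on all saturated cells, add $1/(2n^6)$ times it to the current one.

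Every usable cell has measure at least $n^{-6}$. So the current pseudo-measure stays valid and bounded, and the procedure stops within $2n^6$ iterations. The pattern is \emph{refuted} if the final mass is at most $z$. In that case, the saturated cells of each $\Omega_i$ have measure at most $2z$. Moreover, by the stopping condition,
\begin{itemize}
\item[(S)] every tuple in $\prod_i\Omega_i$ with labels $t_1^*,\dots,t_q^*$ contains a saturated cell.
\end{itemize}

Each iteration solves a semidefinite feasibility problem. Its variables are bounded, because $1\le\|u(\omega)\|\le\Gamma_J$. The ellipsoid method~\cite{gls} either shows that the problem is infeasible or satisfies its constraints up to an additive error $2^{-n}$. Hence (S) holds exactly. Elsewhere the errors are multiplied by at most $O(1)\cdot n^{O(1)}$, and the gap between $z/2$ and $z$ absorbs them.

The \emph{signature} of a label $t\in\Sigma_i$ is the set of marks whose cells have measure at least $\gamma/N$ given $t$. A signature is \emph{common} for $i$ if at least an $\eps2^{-N-1}$ fraction of $\Sigma_i$ has it. A guess \emph{passes} if, for every choice of one common signature per index, some refuted pattern takes its $i$-th mark from the $i$-th signature for all $i$. The algorithm can check this condition.

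We repeat the sampling of Lemma~\ref{le:lists} $n$ times. If no guess passes, we return $\Sigma_i'=\emptyset$ for all $i$. Otherwise we take any passing guess, and let $\Sigma'_i$ consist of
\begin{itemize}
\item the labels whose signature is not common, and
\item the labels $t$ such that, for some refuted pattern, the saturated cells have measure at least $\gamma/N$ given $t$.
\end{itemize}
Labels of the first kind form at most an $\eps/2$ fraction of $\Sigma_i$. Those of the second kind form at most an $N^q\cdot2zN/\gamma=\eps/2$ fraction.

Suppose that a guess passes but $t_i^*\notin\Sigma'_i$ for all $i$. The signatures of the $t_i^*$ are then common, so they contain the marks of a refuted pattern. For each $i$, the cells of $t^*_i$ in $\Omega_i$ have conditional measure at least $\gamma/N$, and the saturated ones have less. So each $t_i^*$ has an unsaturated cell in $\Omega_i$, which contradicts (S).

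It remains to show that some guess passes if $p_j\notin S'_j$ for all $j$. Except with probability $2^{-n}$, one of the guesses satisfies (L1) and (L2). For this guess, a random $T$ has all of the following properties with probability at least $1-5q\gamma$.
\begin{itemize}
\item It is usable, and the mark of its $i$-th cell lies in the signature of $t_i$ for all $i$. This fails with probability at most $q(3\gamma+1/n)$.
\item The marks of its cells form a pattern, by (\ref{eq:levels}).
\item The lists of its cells are intersecting, by (L2).
\end{itemize}
By Lemma~\ref{le:mass}, the pattern of such a tuple is refuted. Each choice of common signatures is realized by $T$ with probability at least $(\eps2^{-N-1})^q=6q\gamma$, so some tuple that realizes it has these properties. Hence the guess passes. This completes the proofs of Lemma~\ref{le:shrink} and Theorem~\ref{th:select}.

\section{Approximations within the Budget}

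The algorithms in this section and the next receive an integer $D$, and succeed whenever $D$ is at least the optimum. Their output can be checked. We may therefore amplify the success probability by repetition and find a suitable $D$ by binary search. We assume that the optimum is finite, and we always try the empty solution as well. A \emph{portal} of a solution is an endpoint of one of its new edges.

\subsection{A single source}

A \emph{star at $u$} is a set of non-edges incident to $u$ of total cost at most $B$.

\begin{lemma}\label{le:star}
Suppose that some star at $u$ brings every vertex within distance $D$ of $u$. Let sets $A(x)\subseteq V$ be given for $x\in V$, and suppose that some $k$ vertices hit all of them. Then, in randomized FPT time with parameter $B+k$, we can find a star at $u$ that brings some vertex of each $A(x)$ within distance $D$ of $u$.
\end{lemma}

\begin{proof}
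Guess the number $q\le B$ of edges of the promised star and their costs $b_1,\dots,b_q$. There are at most $2^B$ choices, and the case $q=0$ is trivial. Let $\Sigma_i$ be the set of vertices $t$ such that $\{u,t\}$ is a non-edge of cost $b_i$. Take $S=X=V$ and
\[
M(t)=\bigl\{s:\ \dist_G(u,s)>D\ \text{ and }\ w(\{u,t\})+\dist_G(t,s)>D\bigr\}.
\]
After we add the edges $\{u,t_i\}$, the vertices farther than $D$ from $u$ are exactly those in $\bigcap_iM(t_i)$. So (P1) and (P2) hold for the correct guess, and Theorem~\ref{th:select} applies.
\end{proof}

\begin{theorem}\label{th:ssa}
\ssa with arbitrary costs and weights has a randomized FPT $2$-approximation with parameter $B$, in both undirected and directed graphs. In particular, so does $k$-center with costs. Fair $k$-center has a randomized FPT $2$-approximation with parameter $k$. For both center problems the distances may be asymmetric.
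\end{theorem}

\begin{proof}
Put $A(x)=\{s:\dist_G(s,x)\le D\}$. The source and the portals of an optimal solution are at most $B+1$ vertices, and they hit all these sets. After we add the star of Lemma~\ref{le:star}, every vertex is within $2D$ of $u$. Neither this argument nor the proof of Lemma~\ref{le:star} uses symmetry.

For fair $k$-center, take $q=k$, and let $\Sigma_i$ be the group from which the $i$-th center must come. Put $M(t)=\{s:\dist(t,s)>D\}$ and $A(x)=\{s:\dist(s,x)\le D\}$. The optimal centers witness both (P1) and (P2). A tuple that no client rejects has radius at most $2D$. If it repeats a center, we replace the repetition by an unused point of the same group.
\end{proof}

\subsection{Metric weights and ordered costs}

\begin{theorem}\label{th:diam}
\bcmd with metric weights and ordered costs has a randomized FPT $3$-approximation with parameter $B$.
\end{theorem}

\begin{proof}
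Let $F\neq\emptyset$ be an optimal solution, and let $P$ be its set of at most $2B$ portals. Let $u$ be the first portal in the order of the vertices.

We first construct a star at $u$ that brings every vertex within distance $D$ of $u$. Take a shortest path tree of $G+F$ rooted at $u$. For each edge $\{h',h\}\in F$ of this tree, where $h$ is the child, put $\{u,h\}$ into the star unless it is an edge of $G$. Since $h'$ is a portal, $c(\{u,h\})\le c(\{h',h\})$. So the star respects the budget. By the triangle inequality, $w(\{u,h\})\le\dist_{G+F}(u,h)$. In any path of the tree that starts at $u$, we can therefore replace the part up to the last new edge by a single edge $\{u,h\}$, without increasing the weight.

Let $x_0$ maximize $\dist_G(x_0,P)$, and let $R$ be this maximum. We guess $u$, $x_0$ and $R$ among polynomially many choices. Call $x$ \emph{near} if $\dist_G(x_0,x)\le D$. Put $R(x)=R$ if $x$ is near, and $R(x)=\min\{R,D-R\}$ otherwise.

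If $x$ is not near, then a shortest path from $x_0$ to $x$ in $G+F$ uses a new edge, so $R+\dist_G(x,P)\le D$. Hence $P$ hits all the sets $A(x)=\{s:\dist_G(s,x)\le R(x)\}$. Lemma~\ref{le:star} finds a star that brings every $x$ within $D+R(x)$ of $u$.

Two near vertices are within $2D$ of each other through $x_0$. Any other pair $x,y$ satisfies $R(x)+R(y)\le R+(D-R)=D$, and so is within $3D$ through $u$.
\end{proof}

\noindent
With unit costs, the star in this proof can be built at any vertex $u$. Trying every $u$ in Theorem~\ref{th:ssa} then gives the following improvement, in FPT time, on the ratio $3$ of~\cite{gsy}.

\begin{corollary}
Minimizing the radius of a graph with metric weights by adding $B$ edges has a randomized FPT $2$-approximation.
\end{corollary}

\section{Arbitrary Costs and Weights}

In general an optimal solution cannot be replaced by a star, so Theorem~\ref{th:select} does not apply. If the budget may grow, however, the unknown portals can be reached by a much simpler argument.

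\begin{theorem}\label{th:bi}
\bcmd has a deterministic $(O(B^2\log2B),2)$-approximation whose running time is polynomial in $B$ and the input size.
\end{theorem}

\begin{proof}
Let $n=|V|$. For each pair of vertices $(p,p')$, compute a minimum-weight path $Q(p,p')$ among those whose non-edges cost at most $B$ in total, if one exists. By~\cite[Theorem~1]{fggm}, this takes $O(Bn^3+Bn^2\log(Bn))$ time.

Call a pair $(x,y)$ \emph{far} if $\dist_G(x,y)>D$. The path $Q(p,p')$ \emph{serves} this pair if
\[
\dist_G(x,p)+w(Q(p,p'))+\dist_G(p',y)\le D .
\]
An optimal solution has at most $N=4B^2$ ordered pairs of portals, and their paths serve all far pairs. To see this, take the first and the last portal on a shortest path from $x$ to $y$ in that solution.

Give every far pair a score of $1$, and perform $\lceil5N\ln n\rceil$ rounds. In each round, choose $\lceil N\ln4N\rceil$ paths greedily, each serving the largest total score not yet served in this round. Each path serves at least a $1/N$ fraction of that score, so at most a $1/(4N)$ fraction of the total remains unserved. Record the non-edges of the chosen paths as a candidate solution, and double the scores of the unserved pairs.

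Suppose that each of the first $\tau$ rounds leaves some far pair of portals unserved. Then one such pair has score at least $2^{\tau/N}$, while the total score is at most $n^2e^{\tau/(4N)}$. This forces $\tau<5N\ln n$. So in some candidate solution all portals are within $D$ of each other. Every far pair $(x,y)$ has portals $p,p'$ with $\dist_G(x,p)+\dist_G(p',y)\le D$. This candidate therefore has diameter at most $2D$, and its cost is $O(B^3\log2B)$. We return the candidate with the smallest diameter.
\end{proof}

\section{Hardness Results}

The ratio $2$ in Theorems~\ref{th:ssa} and~\ref{th:bi} cannot be lowered. The reductions are the usual ones from \textsc{Dominating Set}, in the style of~\cite{bgp,dz}, and we include them for completeness. That problem is W[2]-hard~\cite{df}. Moreover, for every computable $g$, no FPT algorithm distinguishes domination number at most $k$ from domination number more than $g(k)$, unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{klm}. The statements below extend to randomized algorithms under the randomized versions of the assumptions.

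\begin{theorem}\label{th:hard}
Let $\eps>0$. Unless $\mathrm{FPT}=\mathrm{W}[2]$, none of \ssa, $k$-center with costs and fair $k$-center has an FPT $(2-\eps)$-approximation. Unless $\mathrm{FPT}=\mathrm{W}[1]$, \bcmd has no FPT $(\alpha(B),2-\eps)$-approximation for any computable $\alpha$, even with unit costs.
\end{theorem}

\begin{proof}
Let $H$ be a graph whose edges have weight $1$. With $k$ centers, its radius is at most $1$ if it has a dominating set of size $k$, and at least $2$ otherwise. Ordinary $k$-center is a special case of all three problems in the first statement, so that statement follows.

For the second statement, let $G$ consist of two disjoint copies of $H$ and an isolated vertex $u$. Give all non-edges weight $0$ and cost $1$, and put $B=2k$. If $H$ has a dominating set of size at most $k$, then joining $u$ to both of its copies gives diameter at most $2$.

Suppose instead that the domination number of $H$ exceeds $2\alpha(B)B$. A solution of cost at most $\alpha(B)B$ has at most $2\alpha(B)B$ portals. Each copy of $H$ then contains a vertex at distance at least $2$ in $G$ from all portals. These two vertices are at distance at least $4$ in the augmented graph. An $(\alpha(B),2-\eps)$-approximation would distinguish the two cases.
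\end{proof}

\begin{thebibliography}{99}

\bibitem{bglp} D.~Bil\`o, L.~Gual\`a, S.~Leucci, and L.~Pep\`e Sciarria. Finding diameter-reducing shortcuts in trees. arXiv:2305.17385, 2023.

\bibitem{bgp} D.~Bil\`o, L.~Gual\`a, and G.~Proietti. Improved approximability and non-approximability results for graph diameter decreasing problems. \emph{Theor. Comput. Sci.}, 417, 2012.

\bibitem{cllw} D.~Z. Chen, J.~Li, H.~Liang, and H.~Wang. Matroid and knapsack center problems. arXiv:1301.0745, 2013.

\bibitem{cgh} J.~Chuzhoy, S.~Guha, E.~Halperin, S.~Khanna, G.~Kortsarz, R.~Krauthgamer, and J.~Naor. Asymmetric $k$-center is $\log^*n$-hard to approximate. \emph{J. ACM}, 52(4), 2005.

\bibitem{cla} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.

\bibitem{dz} E.~D. Demaine and M.~Zadimoghaddam. Minimizing the diameter of a network using shortcut edges. In \emph{SWAT}, 2010.

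\bibitem{dk} Y.~Dodis and S.~Khanna. Designing networks with bounded pairwise distance. In \emph{STOC}, 1999.

\bibitem{df} R.~G. Downey and M.~R. Fellows. \emph{Parameterized Complexity}. Springer, 1999.

\bibitem{fel} A.~E. Feldmann. Fixed parameter approximations for $k$-center problems in low highway dimension graphs. arXiv:1605.02530, 2016.

\bibitem{fggm} F.~Frati, S.~Gaspers, J.~Gudmundsson, and L.~Mathieson. Augmenting graphs to minimize the diameter. arXiv:1309.5172, 2013. Also in \emph{Algorithmica}, 2015.

\bibitem{fk} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19(2), 1999.

\bibitem{ggr} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 45(4), 1998.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

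\bibitem{gsy} J.~Gudmundsson, Y.~Sha, and F.~Yao. Augmenting graphs to minimize the radius. In \emph{ISAAC}, 2021.

\bibitem{hs} D.~S. Hochbaum and D.~B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM}, 33(3), 1986.

\bibitem{klm} Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi. On the parameterized complexity of approximating dominating set. \emph{J. ACM}, 66(5), 2019.

\bibitem{las} J.~B. Lasserre. Global optimization with polynomials and the problem of moments. \emph{SIAM J. Optim.}, 11(3), 2001.

\bibitem{lms} C.-L. Li, S.~T. McCormick, and D.~Simchi-Levi. On the minimum-cardinality-bounded-diameter and the bounded-cardinality-minimum-diameter edge addition problems. \emph{Oper. Res. Lett.}, 11(5), 1992.

\bibitem{pv} R.~Panigrahy and S.~Vishwanathan. An $O(\log^*n)$ approximation algorithm for the asymmetric $p$-center problem. \emph{J. Algorithms}, 27(2), 1998.

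\bibitem{the} S.~Thejaswi. On the hardness of approximation of the fair $k$-center problem. arXiv:2602.16688, 2026.

\bibitem{tib} R.~Tibshirani. Regression shrinkage and selection via the lasso. \emph{J. Roy. Statist. Soc. B}, 58(1), 1996.

\end{thebibliography}
\end{document}
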